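# The fat minor conjecture holds for all forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos and Papasoglu conjectured that a graph or length space with no $K$-fat $H$ minor is quasi-isometric to a graph with no $H$ minor, and proved this when $H$ is a star. The conjecture is false in general. We prove it for every finite forest $H$, and more generally for every family of excluded minors that contains a forest. The quasi-isometry has multiplicative constant $1$ and additive error $O_H(K)$. The main step is to show that the conjecture holds for every finite $H$ when the host graph has bounded path-width.

## 1. Introduction

The *fat minor conjecture* of Georgakopoulos and Papasoglu [1, Conjecture 1.1] says that, for every finite graph $H$, a graph or length space with no $K$-fat $H$ minor is quasi-isometric to a graph with no $H$ minor, with constants depending only on $H$ and $K$. They also asked for which $H$ the distortion can be made additive [1, Question 1.2]. Their new case of the conjecture was that of stars [1, Theorem 4.1].

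**Previous results.** Davies, Hickingbotham, Illingworth and McCarty [2] disproved the conjecture. Albrechtsen, Distel and Georgakopoulos [3] showed that it fails already for $K_{2,2,2}$. Besides stars, it is known to hold for:

- $K_3$ [4, 1];
- $K_{2,3}$ and $K_4^-$ [5, 6];
- $K_4$ [7];
- $K_{2,t}$ [8];
- disjoint unions of cycles [9].

By [1, Lemma 5.3], it also holds for subdivisions of all these graphs. Additive versions are known for $K_3$ [5, 1], stars [12], $K_{2,3}$ [10], $K_{2,t}$ [11] and disjoint unions of cycles [9].

For a general tree $H$, the best result is due to Nguyen, Scott and Seymour [13]. They proved that a graph with no fat $H$ minor is quasi-isometric to a graph of bounded line-width, which is the version of path-width suited to infinite graphs. Their target graph therefore excludes some larger tree, but need not exclude $H$. They point out that the conjecture itself remains open for trees.

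**New results.** We settle this case, together with its additive version.

**Theorem A.** *Let $\mathcal H$ be a set of finite graphs, at least one of which is a forest. There is $c=c(\mathcal H)$ with the following property for every integer $K\ge1$. Every graph or length space with no $K$-fat minor in $\mathcal H$ admits a $(1,cK)$-quasi-isometry to a graph with no minor in $\mathcal H$.*

**Theorem B.** *For all $k,h,K$ there is $D$ such that every graph $G$ of line-width at most $k$ admits a $(D,D)$-quasi-isometry to a graph $Q$ with the following property: every minor of $Q$ with at most $h$ vertices is a $K$-fat minor of $G$.*

Theorem B is the core of the paper. Its proof uses only Menger's theorem and a standard fact about monadic second-order logic. Theorem A follows by combining it with [12, 13].

The linear dependence on $K$ in Theorem A is optimal. To see this, let $H$ have $n\ge2$ vertices, and replace each edge of $K_n$ by a path of length $\lfloor K/4\rfloor$. The result has diameter less than $K$, so it has no $K$-fat $H$ minor. But it has an $\Omega(K)$-fat $H$ minor, so a $(1,A)$-quasi-isometry to an $H$-minor-free graph needs $A=\Omega(K)$.

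Theorem B fails for tree-width. The graphs of [15] have bounded tree-width. By [3], they have no $9$-fat $K_{2,2,2}$ minor, yet they are not uniformly quasi-isometric to $K_{2,2,2}$-minor-free graphs.

**Method.** We cut $G$ into pieces of smaller width, simplify each piece by induction, and glue the results. The danger is that the gluing collapses a long chain of pieces to a point. To prevent this, we find many separators of equal size that are linked by paths far apart from each other. Two of these separators have the same logical type, so the region between them can be repeated without creating a new small fat minor. The repeated region contains a fat matching. This allows us to split the separator into a matching, which stops the collapse.

Pumping between equivalent linked separators is a classical way to shrink graphs, as in Lagergren [20]. Here we use it to enlarge them. Divoux, Nguyen, Scott and Seymour [14] proved the coarse Menger conjecture for bounded path-width; the instances of it that we need come out of our induction. Section 5 uses the graph-power trick of [2].

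## 2. Preliminaries

Graphs are simple, and may be infinite or disconnected. Connected sets are nonempty. A *$(\gamma,A)$-quasi-isometry* is a map $\phi$ with
$$\gamma^{-1}d(x,y)-A\le d(\phi x,\phi y)\le \gamma\, d(x,y)+A$$
for all $x,y$, such that every point of the target is within distance $A$ of the image.

A *line-decomposition* of $G$ is a family of vertex sets, called *bags*, indexed by a linearly ordered set. Every vertex and every edge must be contained in a bag, and the indices of the bags containing a given vertex must form an interval. The graph has *line-width* at most $k$ if it has such a decomposition with bags of size at most $k+1$. For finite graphs, line-width equals path-width.

### Rooted fat minors

A *$K$-fat model* of a finite graph $H$ in $G$ is a family of connected vertex sets $X_z$, for $z\in V(H)\cup E(H)$, such that:

- **(F1)** $X_v\cap X_e\ne\emptyset$ whenever $v$ is an end of $e$;
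- **(F2)** $d_G(X_z,X_{z'})\ge K$ for all other pairs of distinct $z,z'$.

If such a model exists, $H$ is a *$K$-fat minor* of $G$. Replacing each $X_{uv}$ by an $X_u$–$X_v$ path inside it gives the definition in [1]. In length spaces one uses connected subspaces and arcs, as in [1].

A *$T$-rooted graph* is a graph $G$ with a map $T\to V(G)$, written $t\mapsto t^G$, which need not be injective. The images are the *roots*. If $T\subseteq V(G)$, then $(G,T)$ denotes $G$ rooted by inclusion.

Let $H$ and $G$ be $T$-rooted. We call $H$ a *rooted minor* of $G$ if it has an ordinary minor model in which the branch set of $t^H$ contains $t^G$, for each $t\in T$. We call $H$ a *rooted $K$-fat minor* of $G$ if it has a $K$-fat model that also satisfies:

- **(F3)** $t^G\in X_{t^H}$ and $d_G(t^G,X_e)\ge K$ for all $t\in T$ and $e\in E(H)$.

### Correspondences

Let $D\ge1$ be an integer. A *$D$-correspondence* between graphs $G$ and $Q$ is a relation $\sim$ between their vertex sets in which every vertex of either graph has a partner, and such that, whenever $u\sim x$ and $v\sim y$,
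$$d_G(u,v)\le1\Rightarrow d_Q(x,y)\le D,\qquad d_Q(x,y)\le1\Rightarrow d_G(u,v)\le D.$$
For $T$-rooted graphs we also require $t^G\sim t^Q$ for all $t\in T$.

It follows that $d_Q(x,y)\le D\max\{1,d_G(u,v)\}$, and symmetrically. We use the following immediate facts.

- A $D$-correspondence and a $D'$-correspondence compose to a $DD'$-correspondence.
- Choosing a partner for each vertex of $G$ gives a $(D,D)$-quasi-isometry.
- A $(\gamma,A)$-quasi-isometry $\phi$ gives a $D(\gamma,A)$-correspondence: put $u\sim x$ when $d(\phi u,x)\le A$.
- Contracting disjoint connected sets of diameter at most $d$ gives a $(2d+1)$-correspondence.

**Lemma 1.**

1. *If $\bar G$ is obtained from a rooted graph $G$ by contracting disjoint connected sets, then every rooted $K$-fat minor of $\bar G$ is one of $G$.*
2. *A rooted minor of a rooted $K$-fat minor of $G$ is a rooted $K$-fat minor of $G$.*
3. *If $H$ is a $3K$-fat minor of $G$, then $H$ with one edge subdivided once is a $K$-fat minor of $G$.*
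4. *If there is a $D$-correspondence between $G$ and $Q$, then every $D(K+2D)$-fat minor of $Q$ is a $K$-fat minor of $G$.*

*Proof.* (1) Take preimages of the sets of the model.

(2) For each branch set of the ordinary model, take the union of the sets $X_z$ over its vertices and the edges between them. For each edge, keep the set of one edge representing it.

(3) This is the argument of [1, Lemma 5.3]. Let $P$ be a path in $X_{uv}$ from $X_u$ to $X_v$. Let $x$ be its last vertex within distance $K$ of $X_u$, and let $y$ be the first later vertex within distance $K$ of $X_v$. Use $xPy$ for the new vertex. For the new edges, use shortest paths from $x$ to $X_u$ and from $y$ to $X_v$.

(4) Replace each $X_z$ by the set of vertices of $G$ within distance $D$ of a partner of a vertex of $X_z$. These sets are connected and satisfy (F1). If two of them are at distance less than $K$, then the original sets are at distance less than $D(K+2D)$. ∎

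### Types

Consider graphs with a fixed finite list of distinguished vertices, called *constants*. Write $G\equiv_qG'$ if $G$ and $G'$ satisfy the same monadic second-order (MSO) sentences of quantifier rank at most $q$. We use the following standard facts; see [19].

- **(T1)** For each $q$ and each number of constants, $\equiv_q$ has finitely many classes.
- **(T2)** Let $L\equiv_q L'$, and suppose that the first $m$ constants are distinct vertices. Let $R$ be another graph with constants, whose first $m$ constants are distinct. Glue $R$ to each of $L$ and $L'$ by identifying these $m$ constants in order, and keep all constants. Then the two resulting graphs are $\equiv_q$-equivalent.

Both facts hold for infinite graphs. For (T2), the second player in the MSO Ehrenfeucht–Fraïssé game follows a winning strategy on $L,L'$ and copies all moves on $R$.

For a fixed $K$ and a fixed finite rooted graph $H$, the statement "$H$ is a rooted $K$-fat minor" is an MSO sentence with the roots as constants. Indeed, one quantifies over the sets $X_z$, and both connectedness and "distance less than $K$" are expressible.

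## 3. Proxies

Fix $h\ge0$ and $K\ge1$, and let $T$ be finite. A *pattern* is a $T$-rooted graph with at most $h$ vertices that are not roots. For $T$-rooted graphs $Q$ and $G$, write $Q\preceq G$ if every pattern that is a rooted minor of $Q$ is a rooted $K$-fat minor of $G$.

We call $Q$ an *$(h,K,D)$-proxy* for $G$ if $Q\preceq G$ and there is a $D$-correspondence between the rooted graphs $G$ and $Q$.

We will prove the following theorem. Taking $T=\emptyset$ gives Theorem B.

**Theorem 2.** *For all $k,\tau,h\ge0$ and $K\ge1$ there is $D$ with the following property. If $T\subseteq V(G)$, $|T|\le\tau$, and $G-T$ has a line-decomposition with bags of size at most $k$, then $(G,T)$ has an $(h,K,D)$-proxy.*

### Gluing

Let $G$ be the union of any number of subgraphs $G_\alpha$, called *pieces*. Suppose that there are finite sets $T_\alpha\subseteq V(G_\alpha)$ with
$$V(G_\alpha)\cap V(G_\beta)\subseteq T_\alpha\cap T_\beta\qquad(\alpha\ne\beta).$$
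Put $T_*=\bigcup_\alpha T_\alpha$. Note that $T_*\cap V(G_\alpha)=T_\alpha$.

For each $\alpha$, let $Q_\alpha$ be a $T_\alpha$-rooted graph. The *sum* $Q$ of these graphs is obtained from their disjoint union by identifying $t^{Q_\alpha}$ with $t^{Q_\beta}$ whenever $t\in T_\alpha\cap T_\beta$, and suppressing loops and parallel edges. It is $T_*$-rooted.

The *coincidence graph* $\Gamma$ has vertex set $T_*$, with distinct $s,t$ adjacent if $s^{Q_\alpha}=t^{Q_\alpha}$ for some $\alpha$. Thus $s^Q=t^Q$ exactly when $s$ and $t$ lie in the same component of $\Gamma$.

**Lemma 3.** *Let $T$ be a finite set with a map to $T_*$, and regard $G$ and $Q$ as $T$-rooted through this map.*

1. *If $Q_\alpha\preceq(G_\alpha,T_\alpha)$ for all $\alpha$, then $Q\preceq G$.*
2. *Suppose that each $Q_\alpha$ has a $D$-correspondence with $(G_\alpha,T_\alpha)$, and that each component of $\Gamma$ has diameter at most $\delta$. Then $Q$ has a $(5+2\delta)D$-correspondence with $G$.*

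*Proof.* (1) Let $(B_v)$ be a rooted minor model of a pattern $H$ in $Q$. For each vertex of the form $t^Q$, with $t\in T_*$, that lies in no $B_v$, add an isolated vertex to $H$ with branch set $\{t^Q\}$. There may be infinitely many added vertices; they are discarded at the end. Give colour $v$ to every vertex of any $Q_\alpha$, and every element of $T_*$, whose image in $Q$ lies in $B_v$.

A *fragment* of $Q_\alpha$ is a component of the subgraph induced by the vertices of one colour. Let $H_\alpha$ be the graph whose vertices are these fragments, two being adjacent if an edge of $Q_\alpha$ joins them. Root it by sending $t\in T_\alpha$ to the fragment containing $t^{Q_\alpha}$. Then $H_\alpha$ is a rooted minor of $Q_\alpha$.

Suppose that a fragment of colour $v$ contains no root of $Q_\alpha$. None of its vertices takes part in an identification, so its image is all of the connected set $B_v$. In particular, $v$ is a non-root vertex of the original pattern, and this is the only fragment of colour $v$. Hence $H_\alpha$ is a pattern. It therefore has a rooted $K$-fat model $(X^\alpha_y)$ in $G_\alpha$.

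For $v\in V(H)$, let $X_v$ be the union of the sets $X^\alpha_y$ over all fragments $y$ of colour $v$ in all pieces. Since $B_v$ is connected, any two such fragments are joined by a finite sequence in which consecutive terms have the form $t^{H_\alpha},t^{H_\beta}$. The sets of such consecutive terms share the vertex $t$. Thus $X_v$ is connected.

For $e=uv\in E(H)$, some $H_\alpha$ has an edge $y$ whose ends have colours $u$ and $v$. Choose one and put $X_e=X^\alpha_y$. Then (F1) holds. Also, every $t\in T_*$ of colour $v$ lies in $X_v$. We claim:

$(*)$ *If $t\in T_*$ and $d_G(t,X_z)<K$, then $z$ is the colour of $t$.*

Take a path of length less than $K$ from $t$ to one of the sets $X^\beta_y$ that make up $X_z$, and cut it at its vertices in $T_*$. A segment between consecutive vertices $s,s'$ of $T_*$ lies in one piece $G_\alpha$. By (F2) and (F3) in that piece, $s^{H_\alpha}=s'^{H_\alpha}$, so $s$ and $s'$ have the same colour. The final segment, which may be trivial, lies in $G_\beta$ and starts at some $s\in T_\beta$. By (F2) and (F3) again, $y=s^{H_\beta}$. This proves $(*)$, and hence (F3).

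Finally, take a path of length less than $K$ between $X_z$ and $X_{z'}$, where $z\ne z'$. By $(*)$ it avoids $T_*$. So it lies in one piece $G_\alpha$ and joins two different sets of the model of $H_\alpha$. These belong to an incident vertex and edge of $H_\alpha$, so $z$ and $z'$ are an incident vertex and edge of $H$. This proves (F2).

(2) Take the union of the given relations, followed by the natural maps into $Q$. Any two partners of a vertex of $G$ are within distance $2D$: for $t\in T_*$ they are all within $D$ of $t^Q$, and any other vertex lies in only one piece.

Adjacent vertices of $\Gamma$ have a common partner in some piece, so they are within distance $D$ in $G$. Every partner of $t^Q$ is within distance $D$ of a vertex in the component of $\Gamma$ containing $t$. Hence any two partners of a vertex of $Q$ are within distance $(2+\delta)D$.

Every edge of $G$ or $Q$ comes from one piece, so its ends have some partners within distance $D$ of each other. The triangle inequality gives the result. ∎

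Applying Lemma 3(1) with a single piece shows that a proxy remains a proxy when some roots are forgotten.

### Two more lemmas

By a *$T_1$–$T_2$ path* we mean any path, possibly trivial, with first vertex in $T_1$ and last vertex in $T_2$.

**Lemma 4.** *Suppose that $(W,T_1\cup T_2)$ has a $(0,c,D)$-proxy. Then, for some $m$, the graph $W$ contains*

- *$m$ $T_1$–$T_2$ paths that are pairwise at distance at least $c$, and*
- *a set $Y$ of at most $m$ vertices such that every $T_1$–$T_2$ path is at distance at most $D^2$ from $Y$.*

*Proof.* Let $Q$ be the proxy. Apply Menger's theorem in $Q$ to the images of $T_1$ and $T_2$, which are finite. This gives $m$ disjoint paths and a separating set $Y'$ of size $m$.

These paths, together with a singleton for each root that they miss, form a rooted model of an edgeless pattern in which every vertex is a root. A rooted $c$-fat model of this pattern in $W$ contains the required paths.

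Let $Y$ consist of one partner of each vertex of $Y'$. Given a $T_1$–$T_2$ path $u_0\dots u_n$ in $W$, choose partners $x_i$ of the $u_i$ with $x_0=u_0^Q$ and $x_n=u_n^Q$. Join consecutive $x_i$ by paths of length at most $D$. The resulting walk meets $Y'$, so some $x_i$ is within distance $D$ of $Y'$. Then $u_i$ is within distance $D^2$ of $Y$. ∎

**Lemma 5.** *Let $C$ be a connected graph having a line-decomposition with bags of size at most $k$. There is a height function $\lambda:V(C)\to\frac12\mathbb Z$ such that:*

1. *for every edge $uv$, no integer lies strictly between $\lambda(u)$ and $\lambda(v)$;*
2. *for every integer $i$, the set $S_i=\lambda^{-1}(i)$ has size at most $k$;*
3. *$C-\bigcup_{i\in\mathbb Z}S_i$ has a line-decomposition with bags of size at most $k-1$.*

*Proof.* By Zorn's lemma, choose a maximal family of pairwise disjoint nonempty bags. A path between two vertices meets every bag lying between bags that contain them. Since $C$ is connected, only finitely many chosen bags lie between any two nonempty bags. So the chosen bags can be numbered in order as $S_i$, with $i$ ranging over an interval of integers. Put $\lambda=i$ on $S_i$.

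Let $v$ be any other vertex. The bags containing $v$ all lie between two consecutive chosen bags, or after the last one, or before the first one. Here the finiteness just noted guarantees that a last or first chosen bag exists when needed. Give $v$ the corresponding non-integer value $i\pm\frac12$.

If $\lambda(u)<i<\lambda(v)$ for an integer $i$, then all bags containing $u$ precede $S_i$, and all bags containing $v$ follow it. This gives (1), and (2) is clear. By maximality, every nonempty bag meets a chosen bag, which gives (3). ∎

## 4. Proof of Theorem 2

We use induction on $k$, for all $\tau,h,K$ simultaneously.

Suppose first that $V(G)=T$. Let $Q$ be the edgeless graph with one vertex for each component of $G$, rooted in the natural way. Its only rooted minor is itself, and the components of $G$ form a rooted $K$-fat model of it. So $Q$ is an $(h,K,\tau+1)$-proxy. In particular, this settles $k=0$.

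Now let $k\ge1$ and $V(G)\ne T$. In this section, *bounded* means bounded in terms of $k,\tau,h,K$. A *proxy* with no parameters specified is an $(h,K,D)$-proxy with $D$ bounded.

Fix a component $C$ of $G-T$, with $\lambda$ and $S_i$ as in Lemma 5. An *interval* will mean a real interval $I=[a,b]$ with integers $a<b$. Put
$$W_I=G[T\cup\lambda^{-1}(I)],\qquad T_I=T\cup S_a\cup S_b .$$
By Lemma 5(3), the induction hypothesis applies to $W_I$ with root set $T\cup S_a\cup S_{a+1}\cup\dots\cup S_b$. Forgetting roots, we obtain:

$(\dagger)$ *If $I$ has length at most $n$, then for all $h',K'$ the rooted graph $(W_I,T_I)$ has an $(h',K',D)$-proxy, where $D$ depends only on $k,\tau,n,h',K'$.*

Call a proxy $Q$ for $(W_I,T_I)$ *split* if, whenever $x\in S_a$ and $y\in S_b$ satisfy $x^Q=y^Q$, there is $t\in T$ with $x^Q=t^Q$.

**Proposition 6.** *There is a bounded $N$ such that every interval of length $N$ contains an interval $J$ for which $(W_J,T_J)$ has a split proxy.*

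### Theorem 2 follows from Proposition 6

For each component $C$ and each integer $i$, choose such an interval $J$ inside $[2iN,(2i+1)N]$, together with a split proxy. The gaps between consecutive chosen intervals have lengths between $N$ and $3N$, so they have proxies by $(\dagger)$.

Consider the rooted graphs $(W_I,T_I)$, over all chosen intervals and all gaps of all components. By Lemma 5(1), their union is $G$, and they overlap only in their roots. Let $Q$ be the sum of their proxies. By Lemma 3, it suffices to bound the diameters of the components of the coincidence graph $\Gamma$.

Let $\Gamma'$ be obtained from $\Gamma$ by deleting $T$ and all neighbours of $T$ in $\Gamma$. If $[a,b]$ is a chosen interval, then no edge of $\Gamma'$ joins $S_a$ to $S_b$, because its proxy is split. Chosen intervals and gaps alternate. Hence each component of $\Gamma'$ lies in $S_a\cup S_b$ for a single gap $[a,b]$ of a single component $C$, and so has at most $2k$ vertices.

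Therefore each component of $\Gamma$ either has at most $2k$ vertices, or has all its vertices within distance $2k+1$ of $T$. In both cases its diameter is at most $(\tau+1)(4k+3)$. ∎

### Proof of Proposition 6

Up to isomorphism, there are finitely many patterns rooted by a set of size at most $\tau+2k$. Choose $q$ such that, for each of them, having it as a rooted $K$-fat minor is expressed by an MSO sentence of rank at most $q$. By (T1), choose $p$ that bounds the number of $\equiv_q$-classes for each number of constants up to $\tau+2k$. Both $q$ and $p$ are bounded, and they are fixed before the scales below are chosen.

**Step 1: choosing a scale.**

A *crossing* of $I=[a,b]$ is a $(T\cup S_a)$–$(T\cup S_b)$ path in $W_I$. In particular, each vertex of $T$ is a crossing. By Lemma 5(1), every path in $C$ from height at most $a$ to height at least $b$ contains a crossing of $I$. Hence, if $I\subseteq J$, every crossing of $J$ contains a crossing of $I$.

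Let $\mu(I,r)$ be the least number of balls of radius $r$ in the graph $W_I$ whose union meets every crossing of $I$. Using the vertices of $T\cup S_a$ as centres shows that $\mu(I,r)\le\tau+k$.

By $(\dagger)$ and Lemma 4, there is a function $g$, depending only on $k$ and $\tau$, with the following property. Every interval $I$ of length $n$ has $\mu(I,g(n,c))$ crossings that are pairwise at distance at least $c$ in $W_I$.

Define $n_0=1$, $r_0=0$, and
$$n_{s+1}=(p+1)(n_s+3K),\qquad r_{s+1}=g(n_{s+1},\,3K+4r_s).$$
Put $N=n_{\tau+k+1}$.

Fix an interval of length $N$. For $0\le s\le\tau+k+1$, let $m_s$ be the maximum of $\mu(I,r_s)$ over its subintervals $I$ of length $n_s$. These $\tau+k+2$ numbers lie in $\{0,\dots,\tau+k\}$, so $m_{s+1}\ge m_s$ for some $s$.

Let $J=[a,b]$ be a subinterval of length $n_{s+1}$ attaining $m_{s+1}$. Write $W=W_J$, $m=m_s$ and $r=r_s$. Then:

- $J$ has crossings $P_1,\dots,P_m$ that are pairwise at distance at least $3K+4r$ in $W$.
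- $J$ contains intervals $I_0,\dots,I_p$ of length $n_s$, in increasing order and at least $3K$ apart, and $\mu(I_j,r)\le m$ for each $j$.

We will construct a split proxy for $(W,T_J)$.

**Step 2: contracting balls.**

For each $j$, take at most $m$ balls of radius $r$ in $W_{I_j}$ whose union meets every crossing of $I_j$. Each ball is connected and has diameter at most $2r$ in $W$. Every $P_i$ meets one of these balls, and no ball meets two of the paths. So there are exactly $m$ balls, and we can name them $\beta_{j,1},\dots,\beta_{j,m}$ so that $\beta_{j,i}$ meets $P_i$.

Let $t\in T$. Since $t$ is a crossing of $I_j$, it lies in some $\beta_{j,i}$, and then $d_W(t,P_i)\le2r$. This inequality determines $i$ independently of $j$. Thus $t\in\beta_{j,i}$ for every $j$. Call an index $i$ *anchored* if it arises in this way from some $t\in T$, and *free* otherwise. If $i$ is free, then $P_i$ avoids $T$, and $\beta_{j,i}\subseteq\lambda^{-1}(I_j)$ for each $j$.

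Define *cells* as follows. An anchored index $i$ has the single cell $\bigcup_j\beta_{j,i}$. A free index $i$ has the $p+1$ cells $\beta_{0,i},\dots,\beta_{p,i}$. Each cell of index $i$ is connected, has diameter at most $4r$, and lies within distance $2r$ of $P_i$.

Distinct cells are at distance at least $3K$ in $W$. For cells of different indices, this follows from the distance between the paths $P_i$. For two cells of the same free index, consider a path between them. If it meets $T$, then it meets a cell of another index. Otherwise it changes height by at least $3K$, and by Lemma 5(1) each edge changes height by at most $1$.

Contract every cell, and let $\pi:W\to\bar W$ be the contraction map. Root $\bar W$ by $\pi|_{T_J}$. Let $z_{j,i}$ be the vertex $\pi(\beta_{j,i})$, and put $Z_j=\{z_{j,1},\dots,z_{j,m}\}$. Then $z_{j,i}\in\pi(P_i)$, and $Z_j\cap Z_\ell=\pi(T)$ for $j\ne\ell$.

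Distinct contracted cells are at distance at least $3K$ in $\bar W$. So a path of length less than $3K$ in $\bar W$ contains at most one of them, and any preimages of its ends are at distance less than $3K+4r$ in $W$. Consequently,
$$d_{\bar W}(\pi(P_i),\pi(P_{i'}))\ge3K\qquad(i\ne i').\tag{1}$$

**Step 3: nested separations.**

Let $O_j$ be the union of the vertex sets of the components of $\bar W-Z_j$ that meet $\pi(S_a)$. Put
$$L_j=\bar W[O_j\cup Z_j],\qquad R_j=\bar W-O_j .$$
Then $\bar W=L_j\cup R_j$, these two graphs share exactly the vertices $Z_j$, and $\pi(S_a)\subseteq V(L_j)$.

The set $O_j$ contains no vertex $\pi(y)$ with $\lambda(y)\ge\max I_j$. Otherwise, taking preimages, we would find a path in $W$ from $S_a$ to $y$ that avoids all the balls $\beta_{j,i}$, and hence avoids $T$. This path would contain a crossing of $I_j$, a contradiction.

It follows that $\pi(S_b)\subseteq V(R_j)$. It also follows that, for $j<\ell$,
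$$O_j\cap Z_\ell=\emptyset,\qquad\text{and hence}\qquad O_j\subseteq O_\ell .$$

Let $j<\ell$, and let $i$ be free. The initial segment of $P_i$ up to its first vertex of height $\max I_j$ contains a crossing of $I_j$, so it meets $\beta_{j,i}$. It avoids $\beta_{\ell,i}$ by its heights, and it avoids all cells of other indices. So $z_{j,i}\in O_\ell$. Therefore $L_j\subseteq L_\ell$ and $V(L_j)\cap Z_\ell=\pi(T)$.

Take a path in $\pi(P_i)$ from $z_{j,i}$ to $z_{\ell,i}$. By (1), it meets $Z_j\cup Z_\ell$ only at its ends. Since $z_{j,i}\in O_\ell$, it lies in $L_\ell$. Since $z_{\ell,i}\notin O_j$, it lies in $R_j$. We have shown:

$(\ddagger)$ *For $j<\ell$ and free $i$, the graph $L_\ell\cap R_j$ contains a path in $\pi(P_i)$ from $z_{j,i}$ to $z_{\ell,i}$.*

**Step 4: pumping.**

Equip each $L_j$ with the constants $z_{j,1},\dots,z_{j,m}$, followed by the vertices $\pi(x)$ for $x\in S_a$ in a fixed order. There are at most $\tau+2k$ constants. By the choice of $p$, there are $j<\ell$ with $L_j\equiv_qL_\ell$. Fix them.

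Form $W^*$ from $L_\ell$ and a disjoint copy $R$ of $R_j$ by identifying $z_{\ell,i}$ with the copy of $z_{j,i}$, for each $i$. Root $W^*$ by $T_J$ as follows. Send $x\in T\cup S_a$ to $\pi(x)$ in $L_\ell$, and send $y\in S_b$ to the copy of $\pi(y)$ in $R$.

The same construction with $L_j$ in place of $L_\ell$ gives $\bar W$. Note that each $t\in T$ is named by the same constant in both constructions, since $\pi(t)=z_{j,i}=z_{\ell,i}$ for one anchored $i$. By (T2), $W^*\equiv_q\bar W$ as $T_J$-rooted graphs. The choice of $q$ and Lemma 1(1) now give:
$$\text{every pattern that is a rooted $K$-fat minor of $W^*$ is one of $(W,T_J)$.}\tag{2}$$

Put $L=L_j$ and $U=L_\ell\cap R_j$. Then $W^*=L\cup U\cup R$, and
$$V(L)\cap V(U)=Z_j,\qquad V(U)\cap V(R)=Z_\ell,\qquad V(L)\cap V(R)=\pi(T).$$
Give these three pieces the root sets
$$T_L=Z_j\cup\pi(S_a),\qquad T_U=Z_j\cup Z_\ell,\qquad T_R=Z_\ell\cup\{y^{W^*}:y\in S_b\}.$$

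**Step 5: the split proxy.**

Let $M$ be the graph with vertex set $T_U$ whose edges are $z_{j,i}z_{\ell,i}$ for the free indices $i$. Root it by $T_U$. We claim that $M$ is a rooted $K$-fat minor of $(U,T_U)$.

For an anchored index, use the singleton consisting of its vertex. For a free index $i$, use the balls of radius $K$ in $U$ around $z_{j,i}$ and $z_{\ell,i}$. Their centres are at least $3K$ apart, so the balls are at least $K$ apart. For the edge between them, use a subpath of the path in $(\ddagger)$ that joins the two balls and has no internal vertex in either. This subpath is at distance at least $K$ from both centres.

All sets used for index $i$ lie within distance $K$ of $\pi(P_i)$. So (1) gives the remaining conditions, proving the claim. By Lemma 1(2), $M\preceq(U,T_U)$.

Delete from $\bar W$ all contracted cells and the images of $S_a,S_{a+1},\dots,S_b$. This removes a bounded number of vertices and leaves a subgraph of $C-\bigcup_iS_i$. Both $L$ and $R$ are isomorphic to subgraphs of $\bar W$, and their roots correspond to deleted vertices. Hence, by induction on $k$ and forgetting roots, $(L,T_L)$ and $(R,T_R)$ have proxies $Q_L$ and $Q_R$.

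Let $Q$ be the sum of $Q_L$, $M$ and $Q_R$, rooted by $T_J$ through the rooting of $W^*$. We check the three required properties.

*Minors.* Lemma 3(1), applied to $W^*=L\cup U\cup R$, gives $Q\preceq W^*$. By (2), $Q\preceq(W,T_J)$.

*Distances.* Let $W^+=L\cup M\cup R$, rooted like $W^*$. Apply Lemma 3(2) to this union, using the identity correspondence on $M$. The coincidence graph has a bounded number of vertices, so $Q$ has a correspondence with $W^+$ with bounded constant. Contracting the matching $E(M)$ in $W^+$ gives $\bar W$, which is also obtained from $W$ by contracting sets of diameter at most $4r$. These contractions respect the roots. Composing, we obtain a correspondence between $Q$ and $(W,T_J)$ with bounded constant.

*Splitting.* The piece $M$ contributes no edge to the coincidence graph. So every edge of that graph has both ends in $T_L$ or both ends in $T_R$. Since $T_L\cap T_R=\pi(T)$, every path in it from $T_L$ to $T_R$ meets $\pi(T)$. Hence $x^Q=y^Q$, with $x\in S_a$ and $y\in S_b$, implies that $x^Q=t^Q$ for some $t\in T$.

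Thus $Q$ is a split proxy. This proves Proposition 6, and with it Theorems 2 and B. ∎

## 5. Proof of Theorem A

We use four known results.

- **(R1)** (Nguyen, Scott and Seymour [13, Theorem 1.4].) For every finite forest $F$ and every $K$ there are $k,\gamma,A$ such that every graph with no $K$-fat $F$ minor admits a $(\gamma,A)$-quasi-isometry to a graph of line-width at most $k$.
- **(R2)** (Nguyen, Scott and Seymour [12, Theorem 2.1].) For all $\gamma,A,k$ there is $A'$ with the following property. If $\phi$ is a $(\gamma,A)$-quasi-isometry from a graph $G$ to a graph $Q$ of line-width at most $k$, then there are edge lengths $w:E(Q)\to\{0,1,\dots,A'\}$ such that $\phi$ is a $(1,A')$-quasi-isometry from $G$ to the weighted graph $(Q,w)$.
- **(R3)** (Robertson and Seymour [17], with [16, Theorem 4.1] for infinite graphs.) For every finite forest $F$, the graphs with no $F$ minor have bounded line-width.
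- **(R4)** (Robertson and Seymour [18].) Every class of finite graphs has finitely many minor-minimal members, up to isomorphism.

In [13], (R1) is stated for trees and with a slightly different definition of fatness. Our form follows because every forest is a subgraph of a tree, and a $(K+1)$-fat minor in the sense of [13] is a $K$-fat minor in ours.

Let $F\in\mathcal H$ be a forest, and let $X$ be a graph or length space with no $K$-fat minor in $\mathcal H$. All constants below depend only on $\mathcal H$.

**Rescaling.** Let $G$ be the graph on the points of $X$ (its vertices, if $X$ is a graph) in which two distinct points are adjacent when a path of length at most $K$ joins them in $X$. Then
$$d_X\le K\,d_G\le d_X+K.\tag{3}$$

We claim that $G$ has no $3$-fat minor in $\mathcal H$. Otherwise take a $3$-fat model, which we may assume has finite sets. In each set, replace every edge by a path of length at most $K$ in $X$. By (3), sets at distance at least $3$ in $G$ are at distance at least $2K$ in $X$. Each new set lies within distance $K/2$ of the old one. So we obtain a $K$-fat model in $X$, a contradiction. (In a length space the new sets are compact and path-connected, so the edge sets contain the required arcs.)

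**Excluding minors from all subdivisions.** Let $\mathcal H'$ be the class of finite graphs that have a subdivision with a minor in $\mathcal H$. By (R4), it has finitely many minor-minimal members $H_1,\dots,H_n$. Let $h$ be the largest number of vertices of any $H_i$. By repeated use of Lemma 1(3), followed by Lemma 1(2), there is a constant $K_0$ such that $G$ has no $K_0$-fat $H_i$ minor for any $i$.

By (R1), $G$ is quasi-isometric, with bounded constants, to a graph $G_1$ of bounded line-width. By Lemma 1(4), there is a constant $K_1$ such that $G_1$ has no $K_1$-fat $H_i$ minor for any $i$.

Apply Theorem B to $G_1$ with parameters $h$ and $K_1$, and compose the quasi-isometries. We obtain a quasi-isometry $\phi$, with bounded constants, from $G$ to a graph $Q$ that has no $H_i$ as a minor.

No subdivision of $Q$ has a minor in $\mathcal H$. Indeed, a finite model of such a minor would show that some finite subgraph of $Q$ belongs to $\mathcal H'$. That subgraph would have some $H_i$ as a minor.

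**Making the error additive.** In particular, $Q$ has no $F$ minor, so it has bounded line-width by (R3). By (R2), there are a constant $A'$ and lengths $w:E(Q)\to\{0,\dots,A'\}$ for which $\phi$ is a $(1,A')$-quasi-isometry from $G$ to $(Q,w)$.

Form $Q'$ from $Q$ by replacing each edge $e$ with $w(e)>0$ by a path of length $Kw(e)$, and contracting the edges with $w(e)=0$. Then $Q'$ is a minor of a subdivision of $Q$, so it has no minor in $\mathcal H$. Distances in $Q'$ between images of vertices of $Q$ are exactly $K$ times their distances in $(Q,w)$.

Let $\psi:X\to V(Q')$ be the map induced by $\phi$. By (3),
$$d_X(x,y)-KA'\le d_{Q'}(\psi x,\psi y)\le d_X(x,y)+K(A'+1).$$
Every vertex of $Q'$ is within distance $KA'$ of the image of a vertex of $Q$, and hence within distance $2KA'$ of the image of $\psi$. Thus $\psi$ is a $(1,cK)$-quasi-isometry with $c=2A'+1$. ∎

The constant $c(\mathcal H)$ given by this proof is very large, because it depends on numbers of MSO types. We have not tried to optimise it.
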